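\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\co}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\bfN}{\mathbf N}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{$2$-Class groups in Kummer towers: the last congruence class}
\author{Claude}
\date{Autonomous unpublished manuscript}
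\maketitle

\begin{abstract}
Let $p$ be an odd prime and $A_{n,m}$ the $2$-class group of $\Q(p^{1/2^n},\zeta_{2^{m+1}})$. For $p\equiv7\bmod16$ we determine $A_{n,m}$ for all $n$ and $m$, together with the $2$-class field towers. This completes a theorem of Li, Ouyang, Xu and Zhang. For $p\equiv15\bmod16$ we prove the conjecture of Li and Xu which relates $A_{2,0}$ to the class number of $\Q(\sqrt{-2p})$. We deduce that the family $(A_{n,m})$ is constant on the primes of an arithmetic progression exactly when the progression lies in one of the classes $3\bmod8$, $5\bmod8$, $7\bmod16$.
\end{abstract}

\section{Introduction}

Throughout, $p$ is an odd prime. For integers $n,m\ge0$ put $K_{n,m}=\Q(p^{1/2^n},\zeta_{2^{m+1}})$, where the root of $p$ is real and positive. Write $h_{n,m}$ for the class number of this field and $A_{n,m}$ for its $2$-class group. We ask when the groups $A_{n,m}$ are determined by a congruence on $p$, and what they are in that case.

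The numbers $h_{1,0}$ and $h_{0,m}$ are odd, by Gauss and Weber. Parry \cite{Par80} proved that $A_{2,0}$ is always cyclic. The whole tower was taken up by Li, Ouyang, Xu and Zhang, who obtained the following in \cite[Theorem 1.1]{LOXZ}.
\begin{enumerate}
\item[(i)] For $p\equiv3\bmod8$, every $A_{n,m}$ is trivial.
\item[(ii)] For $p\equiv5\bmod8$, the group $A_{n,m}$ has order $2$ when $n\ge2$ and $m\ge1$, and is trivial otherwise.
\item[(iii)] For $p\equiv7\bmod16$, one has $A_{1,m}\cong\Z/2^{m-1}\Z$ when $m\ge1$. When $n\ge2$, one has $A_{n,0}\cong\Z/2\Z$ and $A_{n,1}\cong(\Z/2\Z)^2$.
\end{enumerate}
In (iii) the entire range $n,m\ge2$ is left open. The groups are unbounded there, so the stability criterion behind (i) and (ii) cannot decide it. Our main theorem settles this range.

\begin{thm}\label{thm:main}
Let $p\equiv7\bmod16$.

$(1)$ For $n,m\ge2$ we have
\[
A_{n,m}\cong\begin{cases}
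\Z/2^{n-2}\Z\times\Z/2^{m-1}\Z & \text{if } n\le m,\\
\Z/2^{m-2}\Z\times\Z/2^{m}\Z & \text{if } n=m+1,\\
\Z/2^{m-2}\Z\times\Z/2^{m+1}\Z & \text{if } n\ge m+2,
\end{cases}
\]
and the Hilbert $2$-class field of $K_{n,m}$ has odd class number.

$(2)$ The Galois group of the maximal unramified $2$-extension of $K_{n,1}$ is $(\Z/2\Z)^2$ for $n=2$, dihedral of order $8$ for $n=3$, and generalized quaternion of order $16$ for $n\ge4$.
\end{thm}

\begin{rmk}
$(1)$ Thus $v_2(h_{n,m})=m+\min(n,m+2)-3$ for $n,m\ge2$. For every $n\ge1$, the cyclotomic $\Z_2$-extension of $K_{n,1}$ has $\lambda=1$ and $\mu=0$.

$(2)$ For the pairs $(n,m)$ not covered by the theorem, $A_{n,m}$ is cyclic by \textup{(iii)}, so the $2$-class field tower ends at the Hilbert $2$-class field.
\end{rmk}

Next let $p\equiv15\bmod16$. Here even $A_{2,0}$ is not known. Write $h(-2p)$ for the class number of $\Q(\sqrt{-2p})$; it is divisible by $8$. Li and Xu \cite{LX} proved that $4\mid h_{2,0}$. From numerical data they conjectured a criterion for $4\parallel h_{2,0}$ in terms of $h(-2p)$. We prove their conjecture.

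\begin{thm}\label{thm:LX}
$(1)$ If $p\equiv15\bmod32$, then $4\parallel h_{2,0}$ if and only if $16\mid h(-2p)$.

$(2)$ If $p\equiv31\bmod32$, then $4\parallel h_{2,0}$ if and only if $8\parallel h(-2p)$.
\end{thm}

One would like to extend (i), (ii) and Theorem~\ref{thm:main} to the remaining primes, using finer congruences if necessary. Our last result shows that this is impossible, whatever the modulus.

\begin{thm}\label{thm:AP}
Let $N$ be a positive multiple of $32$ and let $a$ be prime to $N$.

$(1)$ If $a\equiv1\bmod8$, then each of the conditions $2\parallel h_{1,1}$ and $4\mid h_{1,1}$ holds for half of the primes $p\equiv a\bmod N$.

$(2)$ If $a\equiv15\bmod16$, then each of the conditions $4\parallel h_{2,0}$ and $8\mid h_{2,0}$ holds for half of the primes $p\equiv a\bmod N$.

$(3)$ Let $P$ be a reduced residue class to any modulus. The following are equivalent:
\begin{enumerate}
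\item[(a)] for each $(n,m)$, the group $A_{n,m}$ is the same for all but finitely many primes $p\in P$;
\item[(b)] $P$ is contained in one of the classes $3\bmod8$, $5\bmod8$, $7\bmod16$.
\end{enumerate}
\end{thm}

Here ``half'' refers to natural density. The case $N=32$ of (2) was obtained in \cite{LX} conditionally on the conjecture. We do not determine the whole family $(A_{n,m})$ for $p\equiv1\bmod8$ or $p\equiv15\bmod16$. By Theorem~\ref{thm:AP}, an answer there must involve more than congruences on $p$.

For Theorem~\ref{thm:main} we compute the maximal unramified pro-$2$ extension of $\bigcup K_{n,m}$ and then descend, in the classical manner of \cite[Chapter 13]{Was97}. The key point is that a Frobenius element at $2$ is fixed by the cyclotomic Galois group. Since the Galois group of the tower is not commutative, this gives a relation that bounds the Iwasawa module. Its coinvariants are found by Kummer theory and class field theory; see \cite{HS05, IMO13} for related computations. From \cite{LOXZ} this proof uses only the groups $A_{1,m}$.

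For Theorem~\ref{thm:LX} we pass to the quartic field $\Q(\sqrt[4]{-4p})$ and apply the product formula three times. This is the method of R\'edei reciprocity \cite{Ste22}. The auxiliary $\Z_2$-extension of $\Q(\sqrt{-p})$ that we use is also studied in \cite{CLL21}. Theorem~\ref{thm:AP} relies in addition on the work of Milovic \cite{Mil17}, which we extend to arithmetic progressions.

Notation and standard facts are collected in \S2. We determine the Iwasawa module in \S3 and deduce Theorem~\ref{thm:main} in \S4. Theorems~\ref{thm:LX} and~\ref{thm:AP} are proved in \S5 and \S6.

\section{Preliminary}

\subsection{Notations and Conventions}
For a number field $E$ we write $\co_E$, $h_E$ and $A_E$ for its ring of integers, class number and $2$-class group. The class of an ideal in $A_E$ means the $2$-primary component of its ideal class. Norms are denoted by $\bfN$. An index $\infty$ in $K_{n,m}$ denotes the union over that index. Subgroups of profinite groups are closed, and generation is meant topologically. We put $\varepsilon=1+\sqrt2$.

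\subsection{Hilbert symbol}
We write the quadratic Hilbert symbol additively, as $(x,y)_w\in\Z/2\Z$. In a local field, $x\sim y$ means that $x/y$ is a square, and $\Delta$ denotes the square class that defines the unramified quadratic extension. The class $\Delta$ has even valuation, and
\begin{equation}\label{eq:hil}
(x,\Delta)_w\equiv v_w(x)\bmod2,\qquad (x,-x)_w=0.
\end{equation}
In a number field the product formula reads $\sum_w(x,y)_w=0$. A place $w$ that is unramified in the extensions generated by $\sqrt x$ and $\sqrt y$ contributes $0$.

\subsection{Three standard lemmas}

\begin{lem}\label{lem:fourth}
If $a\in\Q_2^\times$ and neither $a$ nor $-a$ is a square, then $a^{1/4}\notin\Q_2^{\ab}$.
\end{lem}
\begin{proof}
Since $a$ is not a square in $\Q_2(i)$, the extension $\Q_2(i,a^{1/4})/\Q_2$ is dihedral of order $8$.
\end{proof}

\begin{lem}\label{lem:cyclic}
If $A_E$ is cyclic, then the Hilbert $2$-class field of $E$ is its maximal unramified $2$-extension.
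\end{lem}
\begin{proof}
A pro-$2$ group with cyclic abelianization is cyclic.
\end{proof}

\begin{lem}\label{lem:amb}
Let $k$ be an imaginary quadratic field with $h_k$ odd and $\co_k^\times=\{\pm1\}$. Let $E/k$ be a quadratic extension with exactly three ramified primes, and suppose that $-1\notin\bfN E^\times$. Then $A_E$ is cyclic and nontrivial, $\Gal(E/k)$ acts on it by inversion, and $A_E[2]$ is generated by the classes of the ramified primes.
\end{lem}
\begin{proof}
Let $\sigma$ generate $\Gal(E/k)$. It acts by inversion because $h_k$ is odd, so $A_E[2]=A_E^\sigma$. Chevalley's ambiguous class number formula gives $|A_E^\sigma|=2^{3-1}/2=2$. If $\fa^{1-\sigma}=(x)$, then $\bfN x$ is a unit, hence $\bfN x=1$. By Hilbert's Theorem 90, $\fa$ is equivalent to a $\sigma$-invariant ideal. Such an ideal is a product of ramified primes and an ideal of $k$.
\end{proof}

\section{The unramified extension of the Kummer tower}\label{sec:iw}

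In this section and the next, $p\equiv7\bmod16$. Put $F=K_{0,\infty}$ and $K=K_{\infty,\infty}$. Let $L$ be the maximal unramified pro-$2$ extension of $K$. It is Galois over $\Q$. We set
\[
G=\Gal(L/\Q(i)),\qquad \cX=\Gal(L/K),\qquad X=\cX^{\ab}.
\]
Let $\kappa$ be the $2$-adic cyclotomic character. Fix compatible roots of unity $\zeta_{2^n}$. For $x\in F^\times$ define the Kummer character $\nu_x:\Gal(\overline\Q/F)\to\Z_2$ by $\sigma(x^{1/2^n})=\zeta_{2^n}^{\nu_x(\sigma)}x^{1/2^n}$. It satisfies
\begin{equation}\label{eq:kum}
\nu_{gx}(g\sigma g^{-1})=\kappa(g)\nu_x(\sigma)\qquad(g\in\Gal(\overline\Q/\Q)).
\end{equation}
The character $\alpha=\nu_p$ identifies $\Gal(K/F)$ with $\Z_2$, and the primes above $p$ are totally ramified in $K/F$. So every inertia group above $p$ in $\Gal(L/\Q)$ has a unique generator on which $\alpha$ equals $1$. We fix one such generator $t$.

\subsection{The primes above $2$}
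Fix a prime of $L$ above $2$, with decomposition and inertia groups $D\supset I$ in $\Gal(L/\Q)$. Let $D_F$ and $I_F$ be their intersections with $\Gal(L/F)$. Note that $\kappa(I)=\Z_2^\times$ and $I\cap\cX=1$. Put $F_0=\Q(i,\sqrt[4]{-p})$.

\begin{lem}\label{lem:local}
$(1)$ We have $\alpha(D_F)=2\Z_2$ and $\alpha(I_F)=4\Z_2$.

$(2)$ The field $K$ has two primes above $2$, and $t$ interchanges them. Both have inertia field $F_0$ in $K/\Q(i)$.

$(3)$ The field $L$ does not contain $2^{1/4}$.
\end{lem}
\begin{proof}
Let $\Omega=\Q_2(\mu_{2^\infty})$. We have $-p=w^2$ with $w\in\Z_2$ and $w\equiv5\bmod8$, so $w$ is a power of $5$ with exponent in $\Z_2^\times$. Hence $K\Q_2=\Omega(5^{1/2^\infty})$.

The field $\Omega$ contains $\sqrt p$. The extension $\Omega(p^{1/4})=\Omega(\sqrt5)$ is unramified and quadratic over $\Omega$. The next layer $\Omega(5^{1/4})$ is not abelian over $\Q_2$ by Lemma~\ref{lem:fourth}, so it is ramified over $\Omega$. This proves (1).

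By (1), the image of $D$ in $\Gal(K/\Q)$ has index $2$ and does not contain the image of $t$. The image of $I\cap G$ in $\Gal(K/\Q(i))$ has index $4$. The quartic extension $F_0/\Q(i)$ is unramified above $2$, since its completions there equal $\Q_2(i,\sqrt5)$. This proves (2).

Finally, $L\Q_2$ is contained in $\Q_2^{\ab}(5^{1/2^\infty})$. This is a procyclic extension of $\Q_2^{\ab}$ with quadratic layer $\Q_2^{\ab}(5^{1/4})$. If it contained $2^{1/4}$, then $2^{1/4}$ or $10^{1/4}$ would lie in $\Q_2^{\ab}$, contrary to Lemma~\ref{lem:fourth}.
\end{proof}

We now fix elements
\[
s\in I_F,\quad\rho\in D_F,\quad\gamma\in I\qquad\text{with}\qquad\alpha(s)=4,\quad\alpha(\rho)=2,\quad\kappa(\gamma)=5.
\]
Then $I_F=\langle s\rangle$ and $I\cap G=\langle s\rangle\rtimes\langle\gamma\rangle$.

By the result (iii) of the introduction, the maximal unramified abelian pro-$2$ extension of $K_{1,\infty}$ has Galois group $\varprojlim A_{1,m}\cong\Z_2$. It lies in $L$, so we get a surjection
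\[
\delta:\Gal(L/K_{1,\infty})\longrightarrow\Z_2
\]
which kills all inertia groups. In particular $\delta(t^2)=\delta(s)=0$, and hence $\delta(\cX)=\Z_2$. Since all $h_{0,m}$ are odd, $\delta(t\sigma t^{-1})=-\delta(\sigma)$.

\subsection{The abelian extensions of $F$ inside $L$}
Let $B=\Gal(L/F)^{\ab}$. It is a module over $\Gal(F/\Q)=\Z_2^\times$.

\begin{lem}\label{lem:B}
As a $\Z_2$-module, $B$ is generated by $t$ and $\gamma t\gamma^{-1}$.
\end{lem}
\begin{proof}
A quadratic extension of $\Q(i)$ unramified outside $2p$ is generated by the square root of an element of $\langle i,1+i,p\rangle$. By Lemma~\ref{lem:local}(3), $\sqrt{1+i}\notin L$. So the Frattini quotient of $G$ is $\Gal(\Q(\zeta_8,\sqrt p)/\Q(i))$, and $G$ is generated by $t$ and $\gamma$. Therefore $\Gal(L/F)$ is the normal closure of $t$ in $G$. Thus $V=B/2B$ is generated by $t$ over $\F_2[[T]]$, where $T=\gamma-1$. It suffices to prove $\dim V\le2$.

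The quotient $V/\langle s\rangle$ is the Galois group of an elementary abelian extension $E/F$ that contains $\sqrt p$ and is unramified outside $p$. Its inertia groups above $p$ have order $2$, so $E/K_{1,\infty}$ is unramified, and therefore cyclic. Hence $\dim V/\langle s\rangle\le2$ and $T^3V=0$. It remains to show that $s=0$ in $V$.

A Frobenius element above $p$ conjugates $t$ to $t^p$. So $p\in\Z_2^\times$ acts on $B$ as multiplication by $p$, and acts trivially on $V$. Choose $c\in I$ with $\kappa(c)=-1$. As $-p\in1+8\Z_2$, the element $c$ acts on $V$ as a power of $\gamma^2=1+T^2$.

The commutator $\rho c\rho^{-1}c^{-1}$ lies in $I_F$ and has $\alpha=4$, so it equals $s$. Also $\rho\in TV$, because $TV$ is the kernel of $\alpha\bmod2$. Hence $s=(1-c)\rho\in T^3V=0$.
\end{proof}

\begin{lem}\label{lem:beta}
There is a homomorphism $\beta:B\to\Z_2$ such that
\begin{enumerate}
\item $\beta(t)=1$, and $\beta=\pm\alpha$ on each inertia group above $p$;
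\item $\beta(D_F)=0$;
\item $\beta(\gamma\sigma\gamma^{-1})=-5\beta(\sigma)$.
\end{enumerate}
Moreover, $b=\beta/2$ induces an isomorphism $X/(t-1)X\cong\Z_2$.
\end{lem}
\begin{proof}
Let $\pi$ and $\pi'$ be conjugate prime elements of $\Z[\sqrt2]$ above $p$. In $\Q_2(\sqrt2)$, both $\pi/\pi'$ and $\varepsilon^2$ are principal units of norm $1$. These units form a $\Z_2$-module of rank $1$. So $(\pi/\pi')^{a_1}\varepsilon^{2a_2}=1$ for some nonzero $(a_1,a_2)\in\Z_2^2$. Here $a_1\ne0$, since $\varepsilon$ is not a root of unity.

Put $\beta_0=a_1\nu_{\pi/\pi'}+a_2\nu_{\varepsilon^2}$. This character is unramified outside $2p$ and vanishes on the decomposition groups above $2$. It equals $\pm a_1\alpha$ on the inertia groups above $p$. So it becomes unramified over $K$, and therefore factors through $B$.

The element $\gamma$ sends $\sqrt2$ to $-\sqrt2$, so it inverts $\pi/\pi'$ and $\varepsilon^2$. By \eqref{eq:kum}, $\beta_0$ satisfies (3). By Lemma~\ref{lem:B} its image is $a_1\Z_2$, and we take $\beta=\beta_0/\beta_0(t)$.

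The map $(\alpha,\beta)$ sends the two generators of $B$ to $(1,1)$ and $(5,-5)$. It is therefore injective, and $\beta$ maps $\ker\alpha$ isomorphically onto $2\Z_2$. Since $\Gal(L/F)=\cX\rtimes\langle t\rangle$, the kernel of $\alpha$ in $B$ is $X/(t-1)X$.
\end{proof}

\subsection{The structure of $\cX$}
Let $\LL=\{(x_1,x_2)\in\Z_2^2: x_1\equiv x_2\bmod2\}$.

\begin{thm}\label{thm:X}
The group $\cX$ is abelian, and $(b,\delta):\cX\to\LL$ is an isomorphism. Under it, $t$ acts by $(x_1,x_2)\mapsto(x_1,-x_2)$ and $\gamma$ acts by $(x_1,x_2)\mapsto(-5x_1,x_2)$.
\end{thm}
\begin{proof}
Let $R=\Z_2[[t-1]]$. It is a local ring, and we regard its elements as functions of $t$. By Lemma~\ref{lem:beta} and Nakayama's lemma, $X$ is a cyclic $R$-module. For $f\in R$ and $x\in X$ we have
\[
b(fx)=f(1)b(x),\qquad\delta(fx)=f(-1)\delta(x).
\]
A cyclic $R$-module has only one submodule of index $2$, so $b\equiv\delta\bmod2$ on $X$. The image of $(b,\delta)$ is therefore $\LL$.

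\medskip\noindent\textbf{Step 1}: \emph{A Frobenius element.} Consider the elements $y=\rho t^{-2}$ and $\varphi=\rho^2s^{-1}$ of $\cX$. We have $b(y)=-1$. So $y$ generates the $R$-module $X$, and $\delta(\rho)=\delta(y)$ is odd. Thus
\begin{equation}\label{eq:phi}
b(\varphi)=0,\qquad\delta(\varphi)\in2\Z_2^\times.
\end{equation}
The element $\varphi$ lies in $D\cap\cX$, and $D/I$ is abelian. So its commutator with any element of $D$ lies in $I\cap\cX=1$. In particular, $\varphi$ commutes with $\gamma$ and $\rho$.

\medskip\noindent\textbf{Step 2}: \emph{The module $X$.} Write $\varphi=fy$ in $X$. By \eqref{eq:phi}, $f=(t-1)f_1$ with $f_1(-1)$ a unit, so $f_1\in R^\times$. Thus $\varphi=(t-1)x$ for a generator $x$ of $X$.

Write $\gamma x=ux$ with $u\in R$. Lemma~\ref{lem:beta}(3) gives $u(1)=-5$. Since $\gamma t\gamma^{-1}$ acts on $X$ as $t^5$, the equality $\gamma\varphi=\varphi$ becomes
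\[
(t-1)\,\theta\,x=0,\qquad\text{where}\quad\theta=(1+t+t^2+t^3+t^4)u-1.
\]
Applying $\delta$ gives $\theta(-1)=0$, that is, $u(-1)=1$. On the other hand $\theta(1)=-26$. So $\theta=(t+1)\theta_1$ with $\theta_1(1)=-13$, and $\theta_1$ is a unit.

Hence $t^2-1$ kills $X$, and $X$ is generated by two elements over $\Z_2$. The surjection $(b,\delta):X\to\LL$ is therefore an isomorphism. The actions of $t$ and $\gamma$ are as stated.

\medskip\noindent\textbf{Step 3}: \emph{Commutativity.} By \eqref{eq:phi}, $y$ and $\varphi$ form a $\Z_2$-basis of $X$, so they generate $\cX$. Suppose that $\cX$ is not abelian, and let $\cX'$ be its commutator subgroup. Pass to the quotient of $\cX$ by $\cX'^2[\cX',\cX]$. Its commutator subgroup $Z$ is central of order $2$, and is generated by $[y,\varphi]$.

As $t^2$ acts trivially on $X$, it acts on this quotient by $z\mapsto z\chi(z)$ for a homomorphism $\chi:X\to Z$. Since $t$ commutes with $t^2$, we have $\chi((t-1)X)=1$, and so $\chi(\varphi)=1$. Thus, in the quotient, $\varphi$ commutes with both $t^2$ and $\rho$. It then commutes with $y$, a contradiction.
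\end{proof}

\section{The case $p\equiv7\bmod16$}

We keep the notation of \S\ref{sec:iw} and identify $\cX=X$ with $\LL$.

\begin{prop}\label{prop:descent}
For $n,m\ge2$, the Galois group of the maximal unramified $2$-extension of $K_{n,m}$ is $\LL/Y_{n,m}$, where
\[
Y_{n,m}=\big\langle(2^{n-1},0),\ (2^{m+1},0),\ (2^m,2^{m-1})\big\rangle.
\]
\end{prop}
\begin{proof}
By Lemma~\ref{lem:local}(2), $\Gal(L/F_0)=X\rtimes(I\cap G)$. Let $z(g)\in X$ be the first component of $g$ in this decomposition. Then $z(gg')=z(g)+g\,z(g')$.

Since $F_0\subset K_{n,m}$, the group $G_{n,m}=\Gal(L/K_{n,m})$ equals $X\rtimes I_{n,m}$, where $I_{n,m}=I\cap G_{n,m}$. The maximal unramified $2$-extension of $K_{n,m}$ lies in $L$. Its Galois group is the quotient of $G_{n,m}$ by all inertia groups.

Up to conjugation by $X$, the inertia groups above $2$ are $I_{n,m}$ and $I'_{n,m}=tIt^{-1}\cap G_{n,m}$. Hence the quotient is $X/Y$, where $Y$ is generated by
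\begin{enumerate}
\item[(a)] the groups $(g-1)X$ for $g\in I_{n,m}$;
\item[(b)] the elements $z(g)$ for $g$ in an inertia group above $p$ in $G_{n,m}$;
\item[(c)] the elements $z(g)$ for $g\in I'_{n,m}$.
\end{enumerate}
We compute these in turn. Note that $\kappa(I_{n,m})=\kappa(I'_{n,m})=\{5^e: e\in2^{m-1}\Z_2\}$, and that such $e$ are even.

(a) The element $s$ acts trivially on $X$. So $g$ acts by $(x_1,x_2)\mapsto(5^ex_1,x_2)$ if $\kappa(g)=5^e$. These groups generate $\Z_2\cdot(2^{m+1},0)$.

(b) Let $t'$ generate an inertia group above $p$ in $\Gal(L/\Q)$, with $\alpha(t')=1$. The corresponding inertia group in $G_{n,m}$ is generated by $t'^{2^n}$. Now $\beta(t')=\pm1$, $\beta(s)=0$, and $\delta$ kills inertia. Therefore
\[
z(t'^{2^n})=t'^{2^n}s^{-2^{n-2}}=(\pm2^{n-1},0).
\]

(c) The element $tst^{-1}s^{-1}\in X$ is killed by $b$ and $\delta$, so $tst^{-1}=s$. Put $\gamma'=t\gamma t^{-1}$. Then each element of $tIt^{-1}\cap G$ has the form $s^j\gamma'^e$ with $j,e\in\Z_2$, and its image under $\kappa$ is $5^e$.

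The element $\gamma'\gamma^{-1}=t\cdot\gamma t^{-1}\gamma^{-1}$ has $\alpha=-4$ and $\beta=6$. So $z(\gamma')=\gamma'\gamma^{-1}s=(3,d)$ for some $d$, and $d$ is odd by the definition of $\LL$. The cocycle relation gives, for even $e$,
\[
z(s^j\gamma'^e)=\Big(\frac{1-5^e}{2},\ ed\Big).
\]
Here $v_2\big((1-5^e)/2\big)=v_2(e)+1$. As $e$ runs over $2^{m-1}\Z_2$, these elements generate the same group as $(2^m,2^{m-1})$ modulo $\Z_2\cdot(2^{m+1},0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) By Proposition~\ref{prop:descent}, the maximal unramified $2$-extension of $K_{n,m}$ is abelian, and $A_{n,m}\cong\LL/Y_{n,m}$. Take the basis $e_1=(2,0)$, $e_2=(1,1)$ of $\LL$, and put $l=\min(n-2,m)$. Then $Y_{n,m}$ has the basis
\[
2^le_1,\qquad2^{m-2}(e_1+2e_2).
\]
The matrix of this basis has determinant $2^{l+m-1}$, and the greatest common divisor of its entries is $2^{\min(l,m-2)}$. Therefore
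\[
A_{n,m}\cong\Z/2^{\min(l,m-2)}\Z\times\Z/2^{\max(l,m-2)+1}\Z,
\]
which is the stated formula.

(2) Let $n\ge2$. The extension $K_{n,2}=K_{n,1}(\zeta_8)=K_{n,1}F_0$ of $K_{n,1}$ is unramified, by Lemma~\ref{lem:local}(2). So the group in question contains $\LL/Y_{n,2}$ with index $2$. This subgroup is generated by $e_2$, and has order $2$, $4$, $8$ for $n=2$, $n=3$, $n\ge4$ respectively.

The element $\gamma$ fixes $\sqrt[4]{-p}$ and changes the sign of $\zeta_8$, so it changes the sign of $p^{1/4}$. Hence $g=\rho^j\gamma$ fixes $p^{1/2^n}$ for a suitable odd $j$, and $g$ represents the nontrivial coset.

The element $g$ acts on $X$ as $\gamma$ does. This action is inversion on $\LL/Y_{n,2}$, since $(\gamma+1)e_2=(-4,2)\in Y_{n,2}$. Moreover $g^2\equiv\rho^{2j}\equiv\varphi^j\bmod I$, so $g^2\varphi^{-j}\in I_{n,2}$. By \eqref{eq:phi}, $g^2$ is therefore trivial in $\LL/Y_{n,2}$ if and only if $(0,2)\in Y_{n,2}$. This happens exactly when $n\le3$, and the assertion follows.
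\end{proof}

\section{The case $p\equiv15\bmod16$}

In this section $p\equiv15\bmod16$. Put $r=i\sqrt p$, $k=\Q(r)$ and $\fp=(r)$. The class number $h=h_k$ is odd. Write $2\co_k=\fq\fq'$. As $r^2\equiv1\bmod16$, we may number these primes so that $r\equiv1\bmod8$ in $k_\fq=\Q_2$. Then $r\equiv-1\bmod8$ in $k_{\fq'}$.

Define $e,j\in\Z/2\Z$ by
\[
e=0\iff16\mid h(-2p),\qquad j=0\iff p\equiv31\bmod32.
\]
Theorem~\ref{thm:LX} asserts that $4\parallel h_{2,0}$ if and only if $e+j=1$. We first prove this for the field $K'=k(\sqrt{2r})\cong\Q(\sqrt[4]{-4p})$ in place of $K_{2,0}$.

\subsection{Three extensions of $k$}

\begin{lem}\label{lem:varpi}
The ideal $\fq^h$ has a generator $\varpi$ such that $\varpi\sim2$ in $k_\fq$ and $\varpi\sim1$ in $k_{\fq'}$.
\end{lem}
\begin{proof}
Let $\varpi=(x+yr)/2$ be a generator, with conjugate $\varpi'$. The integer $y$ is odd, because $\varpi-\varpi'=yr$ is prime to $\fq'$. From $x^2+py^2=2^{h+2}$ we get $h\ge3$. We also get that $2$ is a square modulo $y$, so $y\equiv\pm1\bmod8$.

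In $k_{\fq'}$ this gives $\varpi=\varpi'+yr\equiv\pm1\bmod8$, and we choose the sign of $\varpi$ so that $\varpi\equiv1\bmod 8$. Then $\varpi=2^h/\varpi'\sim2$ in $k_\fq$.
\end{proof}

Put $k_1=k(\sqrt\varpi)$. In $k_1/k$ only $\fq$ ramifies, and $\fq'$ splits. Let $\fq_1$ be the prime of $k_1$ above $\fq$.

\medskip\noindent\emph{The cyclic extension.} By class field theory, the maximal abelian pro-$2$ extension of $k$ unramified outside $\fq$ has Galois group $\Z_2^\times/\{\pm1\}$. Its quadratic layer is $k_1$. Write its quartic layer as $k_1(\sqrt\lambda)$. As this layer is cyclic over $k$, we have $\bfN_{k_1/k}\lambda\in\varpi k^{\times2}$. So $\lambda$ has odd valuation at $\fq_1$.

The prime $\fp=(r)$ splits in $k_1$, because $r\equiv1\bmod8$ in $k_\fq$. It splits completely in $k_1(\sqrt\lambda)$ if and only if $r\equiv1\bmod16$ in $k_\fq$, that is, if and only if $j=0$. Let $2^{e'}$, with $e'\in\{0,1\}$, be the residue degree of $\fq'$ in $k_1(\sqrt\lambda)$.

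\medskip\noindent\emph{The first dihedral extension.} The group $A_{k_0}$ of $k_0=\Q(\sqrt{-2p})$ is cyclic. The primes above $2$ and $p$ both represent its element of order $2$, and the genus field is $k(\sqrt2)$.

By Lemma~\ref{lem:varpi}, $k(\sqrt2,\sqrt\varpi)$ is an unramified quartic extension of $k_0$ in which the prime above $2$ splits completely. Hence $8\mid h(-2p)$, as is well known. Let $M_0$ be the unramified cyclic extension of $k_0$ of degree $8$. It contains $k_1$. The primes of $k_0$ above $2$ and $p$ have residue degree $2^e$ in $M_0$. Since $M_0/\Q$ is dihedral, $M_0/k$ is dihedral of order $8$, and it is cyclic over $k(\sqrt2)$.

\medskip\noindent\emph{The second dihedral extension.} The primes of $k$ ramified in $K'$ are $\fq$, $\fq'$ and $\fp$, and $-1$ is not a local norm at $\fp$. So Lemma~\ref{lem:amb} applies. The product of the three ramified primes of $K'$ is $(\sqrt{2r})$. Hence $A_{K'}[2]$ is generated by the classes of the primes $\fQ$ and $\fQ'$ above $\fq$ and $\fq'$.

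By Lemma~\ref{lem:varpi}, the quadratic extension $K'(\sqrt\varpi)/K'$ is unramified, and $\fQ$ and $\fQ'$ split in it. Hence $4\mid h_{K'}$. Let $M$ be the unramified cyclic quartic extension of $K'$. It contains $k_1$ and is dihedral of order $8$ over $k$. Let $2^f$ and $2^{f'}$, with $f,f'\in\{0,1\}$, be the residue degrees of $\fQ$ and $\fQ'$ in $M$.

\begin{prop}\label{prop:redei}
We have $f=e+j$ and $f'=0$ in $\Z/2\Z$.
\end{prop}
\begin{proof}
Let $\tau$ generate $\Gal(k_1/k)$. Both $M_0$ and $M$ are biquadratic over $k_1$, and we can write
\[
M_0=k_1(\sqrt\mu,\sqrt{\mu^\tau}),\quad\mu\mu^\tau\in2k_1^{\times2};\qquad
M=k_1(\sqrt\xi,\sqrt{\xi^\tau}),\quad\xi\xi^\tau\in2rk_1^{\times2}.
\]
We claim that the local square classes in $k_1$ are as follows. The pairs are unordered.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
&\text{at }\fq_1&\text{at the two primes above }\fq'&\text{at the two primes above }\fp\\\hline
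\lambda&\text{odd valuation}&\Delta^{e'},\ \Delta^{e'}&\Delta^j,\ \Delta^j\\
\mu&\Delta^e&\Delta^e,\ 2\Delta^e&\Delta^e,\ \Delta^e\\
\xi&\Delta^f&\Delta^{f'},\ -2\Delta^{f'}&\text{valuations with odd sum}
\end{array}
\]
The first row was obtained above.

At $\fq$ we have $2\sim2r\sim\varpi$. So $\mu\sim\mu^\tau$ and $\xi\sim\xi^\tau$ at $\fq_1$. The completions of $M_0$ and $M$ are unramified over that of $k_1$, of degrees $2^e$ and $2^f$. This gives the first column.

Now let $v$ be $\fq'$ or $\fp$. The two local classes of $\mu$ above $v$ have product $2$, and their square roots generate the completion of $M_0$ over $k_v$. The same holds for $\xi$, with $2r$ and $M$. At $\fq'$ we have $2r\sim-2$, and the two completions are $\Q_2(\sqrt2,\sqrt{\Delta^e})$ and $\Q_2(\sqrt{-2},\sqrt{\Delta^{f'}})$. At $\fp$ we have $2\sim1$, the completion of $M_0$ is $k_\fp(\sqrt{\Delta^e})$, and $2r$ has odd valuation. This proves the claim.

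All other places of $k_1$ are unramified in the three extensions. We apply the product formula and \eqref{eq:hil} to each pair of elements. Listing the contributions of the three columns in order, we get
\begin{align*}
(\lambda,\mu):&\qquad e+e'+0=0,\\
(\lambda,\xi):&\qquad f+e'+j=0,\\
(\mu,\xi):&\qquad0+(e+f')+e=0.
\end{align*}
The middle term of the last line is either $(\Delta^e,\Delta^{f'})+(2\Delta^e,-2\Delta^{f'})$ or $(\Delta^e,-2\Delta^{f'})+(2\Delta^e,\Delta^{f'})$, and both equal $e+f'$. The proposition follows from these three equations.
\end{proof}

\subsection{Passage to $\Q(\sqrt[4]p)$}

\begin{proof}[Proof of Theorem~\ref{thm:LX}]
The field $E=K_{2,1}$ is quadratic over both $K_{2,0}$ and $K'$, since $((1+i)p^{1/4})^2=2r$. Define
\[
\Phi:A_{2,0}\longrightarrow A_{K'},\qquad\fa\longmapsto\bfN_{E/K'}(\fa\co_E).
\]
For $\fa$ prime to $2p$, the functoriality of quadratic residue symbols gives
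\[
\leg{\varpi}{\Phi\fa}_{K'}=\leg{\varpi}{\fa\co_E}_{E}=\leg{\varpi\varpi'}{\fa}_{K_{2,0}}=\leg{2}{\fa}_{K_{2,0}}.
\]
The right side takes the value $-1$, as $\sqrt2\notin K_{2,0}$. The left side is the quadratic character of the cyclic group $A_{K'}$. So $\Phi$ is surjective.

Suppose $e+j=0$. Then $f=f'=0$ by Proposition~\ref{prop:redei}, so $A_{K'}[2]$ has trivial image in $\Gal(M/K')=A_{K'}/4A_{K'}$. Hence $8\mid h_{K'}$, and therefore $8\mid h_{2,0}$.

Suppose $e+j=1$. Then $f=1$ and $f'=0$. So the class of $\fQ\fQ'$ is the element of order $2$ in $A_{K'}$, and it does not lie in $4A_{K'}$. Hence $|A_{K'}|=4$.

Write $2\co_{K_{2,0}}=\fa_2^4$. The ideal $\fa_2^2$ comes from $\Q(\sqrt p)$, which has odd class number, so the class of $\fa_2$ lies in $A_{2,0}[2]$. From $(\Phi\fa_2)^4=(4)=(\fQ\fQ')^4$ we get $\Phi\fa_2=\fQ\fQ'$, whose class is nontrivial. The group $A_{2,0}$ is cyclic (\cite{Par80}; see also \cite[Proposition 2.1]{LX}), so $\Phi$ is injective. Therefore $4\parallel h_{2,0}$.
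\end{proof}

\section{Primes in arithmetic progressions}

For $p\equiv15\bmod16$ put $e_p=1$ if $16\mid h(-2p)$, and $e_p=-1$ otherwise. Milovic \cite{Mil17} proved that $e_p$ is equidistributed. We need this in each arithmetic progression, and we follow his argument. We quote four results. In them, $\fd,\fm,\fn$ are nonzero ideals of $\Z[\sqrt2]$, $\Lambda$ and $\tau$ are the von Mangoldt and divisor functions, and $\eta>0$ is arbitrary.

\begin{enumerate}
\item[(A)] (\cite[Theorem 3]{LW82}, \cite[Proposition 1]{Mil17}) If $p=u^2-2v^2\equiv15\bmod16$ with $u>0$ and $u\equiv1\bmod16$, then $e_p$ is the Jacobi symbol $\leg vu$.

\item[(B)] (\cite[Proposition 2]{Mil17}) For totally positive $u+v\sqrt2$ with $u$ odd, the symbol $\leg vu$ is unchanged on multiplying $u+v\sqrt2$ by $\varepsilon^8=577+408\sqrt2$.
\end{enumerate}
The residue of $u$ modulo $16$ is also unchanged. So we may define
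\[
a_\fn=\sum\leg vu,
\]
where the sum is over the totally positive generators $u+v\sqrt2$ of $\fn$ with $u\equiv1\bmod16$, taken modulo $\varepsilon^8$. There are at most four terms.
\begin{enumerate}
\item[(C)] (\cite[\S\S3, 6]{Mil17}) For all coefficients with $|\alpha_\fm|\le\Lambda(\fm)$ and $|\beta_\fn|\le\tau(\fn)$,
\[
\sum_{\bfN\fm\le x}\ \sum_{\bfN\fn\le y}\alpha_\fm\beta_\fn a_{\fm\fn}\ll_\eta(x+y)^{1/12}(xy)^{11/12+\eta}.
\]
Milovic writes the condition on $u$ by means of Dirichlet characters modulo $16$; averaging over them gives this form.

\item[(D)] (\cite[Proposition 5.2]{FIMR}) Let $(c_\fn)$ be a bounded sequence that satisfies the estimate in (C). Suppose that for some $\vartheta>0$ one has $\sum_{\bfN\fn\le x,\,\fd\mid\fn}c_\fn\ll x^{1-\vartheta}$ uniformly in $\fd$. Then $\sum_{\bfN\fn\le x}c_\fn\Lambda(\fn)\ll x^{1-\vartheta'}$ for some $\vartheta'>0$.
\end{enumerate}

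\begin{prop}\label{prop:spin}
Let $16\mid N$, and let $a\equiv15\bmod16$ be prime to $N$. Then $e_p=1$ for half of the primes $p\equiv a\bmod N$.
\end{prop}
\begin{proof}
Let $\chi$ be a Dirichlet character modulo $N$, and put $c_\fn=\chi(\bfN\fn)a_\fn$. This sequence satisfies (C), because $\chi$ can be absorbed into the coefficients. We claim that, uniformly in $\fd$,
\begin{equation}\label{eq:typeI}
\sum_{\bfN\fn\le x,\ \fd\mid\fn}c_\fn\ll_{N,\eta}x^{3/4+\eta}.
\end{equation}

We may assume $\bfN\fd\le x$. The totally positive elements modulo $\varepsilon^8$ are represented by the $u+v\sqrt2$ with $0\le v<c_0u$, for a constant $c_0<1/\sqrt2$. So in \eqref{eq:typeI} we have $u\le U$ with $U\ll x^{1/2}$. For fixed $u$, the variable $v$ runs over an interval of length at most $U$.

Put $Q=N\cdot\bfN\fd$. For fixed $u$, the condition $\fd\mid u+v\sqrt2$ either has no solution, or defines one residue class of $v$ modulo a divisor of $\bfN\fd$. Splitting it according to $v\bmod N$, we get at most $N$ progressions with a common modulus $q\mid Q$. On each of them $\chi(u^2-2v^2)$ is constant.

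Write $u=u_0u_1$, where every prime factor of $u_0$ divides $q$, and $u_1$ is prime to $q$. Then $\leg v{u_0}$ is constant on each progression. If $u_1$ is not a square, the P\'olya--Vinogradov inequality bounds the sum of $\leg v{u_1}$ over the progression by $O(U^{1/2}\log U)$. If $u_1$ is a square, then $u$ is a square times a divisor of $Q$. There are at most $\tau(Q)U^{1/2}$ such $u$, and each contributes $O(U)$. The total is $\ll_N U^{3/2}(\log U+\tau(Q))$, which proves \eqref{eq:typeI}.

By (D) and the orthogonality of characters, there is $\vartheta'>0$ with
\begin{equation}\label{eq:primes}
\sum_{\bfN\fn\le x,\ \bfN\fn\equiv a\bmod N}a_\fn\Lambda(\fn)\ll_N x^{1-\vartheta'}.
\end{equation}

Let $\fn=(u+v\sqrt2)$ have prime norm $p\equiv15\bmod16$, the generator being totally positive. Then $v$ is odd and $u\equiv\pm1\bmod8$. Multiplication by $\varepsilon^2$ replaces $u$ by $3u+4v\equiv-u\bmod8$. Multiplication by $\varepsilon^4$ replaces $u$ by $17u+24v\equiv u+8\bmod16$. So the sum defining $a_\fn$ has exactly one term, and $a_\fn=e_p$ by (A).

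The ideals whose norm is not prime contribute $O(x^{1/2}\log x)$ to \eqref{eq:primes}. Therefore $\sum_{p\le x,\ p\equiv a\bmod N}e_p\log p=o(x)$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AP}]
(1) For $p\equiv1\bmod8$, the $2$-class group of $\Q(\sqrt{-p})$ is cyclic of order at least $4$, and the genus field is $K_{1,1}$. By Lemma~\ref{lem:cyclic}, this order is $2|A_{1,1}|$. By Barrucand and Cohn \cite{BC69}, it is divisible by $8$ if and only if $p$ splits completely in $\Q(\zeta_8,\sqrt{1+i})$. This field is Galois but not abelian over $\Q$, so $\sqrt{1+i}\notin\Q(\zeta_N)$. Now apply Chebotarev's theorem to $\Q(\zeta_N,\sqrt{1+i})$.

(2) Since $32\mid N$, this follows from Theorem~\ref{thm:LX} and Proposition~\ref{prop:spin}.

(3) Condition (b) implies (a), by the results (i)--(iii) of the introduction and Theorem~\ref{thm:main}. Conversely, assume (a). By (1) and (2), $P$ meets neither $1\bmod8$ nor $15\bmod16$ in a reduced residue class. On the classes $3\bmod8$, $5\bmod8$ and $7\bmod16$, the group $A_{2,1}$ has order $1$, $2$ and $4$ respectively. So $P$ lies in just one of them.
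\end{proof}

\end{document}
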